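\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tor}{\textup{tor}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exm}[equation]{Example}

\begin{document}

\title[Torsion on abelian varieties of $\GL_2$-type]{On the local-global principle for torsion on abelian varieties of $\GL_2$-type}
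\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field, and suppose that $m$ divides $\#A(\F_\p)$ for almost all primes $\p$. Lang asked whether $m$ divides the order of the rational torsion subgroup of some variety isogenous to $A$. We answer this question for abelian varieties of $\GL_2$-type. When $m$ is a prime power, the answer is yes after a field extension whose degree is bounded in terms of $\dim A$ alone; the extension cannot be omitted, even for simple surfaces over $\Q$. For abelian varieties of any dimension with multiplication by a given totally real field, we find exactly the $m$ for which no extension is ever needed. Over $\Q$, we prove the principle away from small primes for factors of $J_0(N)$ with $N$ squarefree, and we show that it fails for $J_0(N)$ for a set of levels $N$ of density $1$.
\end{abstract}

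\maketitle

\section{Introduction}

\subsection{Motivation}

Let $A$ be an abelian variety over a number field $K$. The standard way to bound the torsion subgroup $A(K)_\tor$ is to count points on reductions, since its order divides $\#A(\F_\p)$ for almost all primes $\p$ of $K$. These counts depend only on the isogeny class of $A$. Lang asked whether this is the only information that is lost: if $m \mid \#A(\F_\p)$ for almost all $\p$, is there an abelian variety $A'$, isogenous to $A$ over $K$, with $m \mid \#A'(K)_\tor$?

Katz \cite{katz} proved that the answer is yes for elliptic curves, and for abelian surfaces when $m$ is prime. He also gave counterexamples in dimension at least $3$ for every odd prime $m$; those of dimension $3$ were studied further by Cullinan \cite{cullinan1}. For $m=2$, Cullinan \cite{cullinan2} showed with the help of a computer that the answer is yes in dimension $3$, and that it is no in dimension at least $4$. For surfaces, there are counterexamples when $m=4$ (due to Serre) and when $m$ is the square of an odd prime (due to Cullinan--Yelton \cite{cy}).

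The closest relatives of elliptic curves are the abelian varieties of \defi{$\GL_2$-type}: those for which $\End_K(A) \otimes \Q$ contains a number field $F$ of degree $\dim A$. Alessandr\`i--Coppola \cite{ac} recently took up Lang's question for this class. They answered a weaker form of it, in which the hypothesis is a congruence at a single prime of $F$. This settles the case where $m$ is a power of a prime $\ell$ and $F$ has only one prime above $\ell$. In general there are several such primes, and the one responsible for the divisibility of $\#A(\F_\p)$ may change with $\p$. In this paper, we treat the question as Lang posed it.

\subsection{Notation}

Let $\gamma(A)$ be the largest integer that divides $\#A(\F_\p)$ for a density $1$ set of primes $\p$. Let $\tau(A)$ be the least common multiple of the integers $\#A'(K)_\tor$, where $A'$ runs over the abelian varieties isogenous to $A$ over $K$. Then $\tau(A) \mid \gamma(A)$, and $\tau(A)$ is the torsion order of a single $A'$ (see \S\ref{sec:setup}). So Lang's question asks whether
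\begin{equation} \label{eqn:lang}
m \mid \gamma(A) \quad \Longrightarrow \quad m \mid \tau(A).
\end{equation}

For a totally real field $F$, we say $A$ has \defi{real multiplication by $F$} if $F$ embeds in $\End_K(A) \otimes \Q$ with image fixed by the Rosati involution of a polarization over $K$. Then $[F:\Q]$ divides $\dim A$, and we do not require equality. We write $\nu(m)$ for the number of primes dividing $m$.

\subsection{Results}

Our main result says that for varieties of $\GL_2$-type, the principle \eqref{eqn:lang} holds up to a bounded field extension.

\begin{thm} \label{thm:main}
For every $g \geq 1$ there is an effectively computable constant $C(g)$ with the following property. Let $A$ be an abelian variety of dimension $g$ over a number field $K$, isogenous to a product of abelian varieties of $\GL_2$-type. Let $m$ be a prime power with $m \mid \gamma(A)$. Then there exist an extension $L \supseteq K$ with $[L:K] \leq C(g)$ and an abelian variety $A'$, isogenous to $A$ over $L$, such that $m \mid \#A'(L)_\tor$.
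\end{thm}

The constant does not depend on $K$, on $m$, or on the endomorphisms of $A$. For arbitrary $m$, taking a compositum gives the bound $C(g)^{\nu(m)}$. This exponential dependence on $\nu(m)$ is necessary, and the theorem is false for general abelian threefolds (Remark \ref{rmk:sharp}).

We prove Theorem \ref{thm:main} by way of a covering lemma. Each prime of $F$ above $\ell$ cuts out a subset of the Galois group by a congruence on $\det(1-\sigma)$. These subsets are not subgroups. Nevertheless, we show that if $s$ of them cover the group, then one of them contains a subgroup whose index is bounded in terms of $s$ (Proposition \ref{prop:cover}). The argument combines Ramsey's theorem with a closure property of modules of $2 \times 2$ matrices.

We next ask when the extension is unnecessary. For real multiplication there is a complete answer, in every dimension.

\begin{thm} \label{thm:rm}
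Let $F$ be a totally real field, let $g$ be a positive multiple of $[F:\Q]$, and let $m \geq 1$. For a prime $\ell$, let $f_\ell$ be the least residue degree of a prime of $F$ above $\ell$, and let
\[ s_\ell = \frac{g}{[F:\Q]} \cdot \#\{\textup{primes of $F$ above $\ell$}\}. \]
Then the following are equivalent.
\begin{enumerate}
\item[(i)] The implication \eqref{eqn:lang} holds for every number field $K$ and every abelian variety $A$ over $K$ of dimension $g$ with real multiplication by $F$.
\item[(ii)] For every prime power $\ell^n \parallel m$ with $n \geq 1$, the exponent $n$ is allowed by the following table.
\end{enumerate}
\begin{center}
\begin{tabular}{c||c|c|c|c}
 & $s_\ell=1$ & $s_\ell=2$ & $s_\ell=3$ & $s_\ell \geq 4$ \\
\hline\hline
$\ell$ \textup{odd} & \textup{all} $n$ & $n \leq f_\ell$ & \textup{none} & \textup{none} \\
$\ell=2$ & \textup{all} $n$ & $n \leq f_\ell$ & $n \leq f_\ell$ & \textup{none}
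\end{tabular}
\end{center}
\end{thm}

For $F=\Q$ we have $s_\ell=g$ and $f_\ell=1$, and the table collects the answers of Katz, Serre, Cullinan, and Cullinan--Yelton recalled above. The column $s_\ell=1$ is the result of Alessandr\`i--Coppola. For surfaces with real multiplication by a quadratic field $F$, the theorem says that \eqref{eqn:lang} always holds if and only if $m$ is not divisible by the square of a prime that splits in $F$.

The counterexamples behind Theorem \ref{thm:rm} are defined over large number fields, so we turn to modular abelian varieties over $\Q$. In squarefree level, we obtain a positive answer with no extension.

\begin{thm} \label{thm:sqfree}
Let $N$ be squarefree, and let $A$ be isogenous over $\Q$ to a product of simple factors of $J_0(N)$. Let $\ell \geq 5$ be prime. Then the following statements hold.
\begin{enumerate}
\item[(a)] If $\ell \mid \gamma(A)$, then $\ell \mid \tau(A)$.
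\item[(b)] If $\ell>\dim A$ or if $N$ is prime, then $\ord_\ell \gamma(A)=\ord_\ell \tau(A)$.
\end{enumerate}
\end{thm}

At the prime $2$, by contrast, failure is typical.

\begin{thm} \label{thm:J0}
For a set of positive integers $N$ of density $1$, we have
\[ \ord_2 \gamma(J_0(N)) \geq \ord_2 \tau(J_0(N)) + 2^{\nu(N)-2}. \]
\end{thm}

This failure comes from the interaction of different simple factors of $J_0(N)$. Our last result shows that the principle can also fail for a single simple variety.

\begin{thm} \label{thm:nine}
There are infinitely many isogeny classes of $\Q$-simple abelian surfaces $A$ over $\Q$ of $\GL_2$-type such that $9 \mid \gamma(A)$ and $9 \nmid \tau(A)$.
\end{thm}

\begin{rmk}
Theorem \ref{thm:sqfree}(a) is false for $\ell=2$ (Example \ref{exm:3299}), and we do not decide it for $\ell=3$. We also do not work out the analogue of Theorem \ref{thm:rm} for fields that are not totally real, although Theorem \ref{thm:main} places no restriction on the field.
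\end{rmk}

\subsection{Organization}

In Section \ref{sec:galois}, we express $\gamma(A)$ and $\tau(A)$ in terms of two-dimensional Galois representations. Section \ref{sec:bounded} contains the covering lemma and the proof of Theorem \ref{thm:main}. We prove Theorem \ref{thm:rm} in Section \ref{sec:rm}. In Section \ref{sec:modular}, we work over $\Q$ and treat in turn the primes $\ell \geq 5$, $\ell=2$, and $\ell=3$.

\section{Galois representations and torsion} \label{sec:galois}

In this section, we reduce Lang's question to a comparison between a minimum of sums and a sum of minima.

\subsection{Setup} \label{sec:setup}

Let $A$ be an abelian variety over a number field $K$ with absolute Galois group $\Gal_K$. Let $\ell$ be prime and let $V=T_\ell A \otimes \Q_\ell$. We recall the dictionary used by Katz \cite[Introduction]{katz}.

If $\p \nmid \ell$ is a prime of good reduction, then $\#A(\F_\p)=\det(1-\mathrm{Frob}_\p \mid V)$. So the Chebotarev density theorem gives
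\begin{equation} \label{eqn:gamma}
\ord_\ell \gamma(A) = \min_{\sigma \in \Gal_K} \ord_\ell \det(1-\sigma \mid V).
\end{equation}
The $\Gal_K$-stable $\Z_\ell$-lattices $T \subset V$ are the Tate modules of the abelian varieties $A'$ isogenous to $A$, and $A'(K)[\ell^\infty] \simeq (V/T)^{\Gal_K}$. Hence
\begin{equation} \label{eqn:tau}
\ord_\ell \tau(A) = \max_T \ord_\ell \#(V/T)^{\Gal_K}.
\end{equation}
The lattices at different primes can be changed independently, so $\tau(A)$ is attained by a single $A'$. If $T' \subseteq T$ are stable lattices and $\Gal_K$ acts trivially on $T/T'$, then \eqref{eqn:tau} shows that $\#(T/T')$ divides $\tau(A)$.

\subsection{Blocks}

Suppose now that $V=V_1 \oplus \dots \oplus V_s$, where each $V_i$ is stable under $\Gal_K$ and is a two-dimensional representation over a finite extension $F_i$ of $\Q_\ell$. We call the $V_i$ \defi{blocks}. If $A$ is of $\GL_2$-type with field $F$, then $V$ is free of rank $2$ over $F \otimes \Q_\ell$, so there is one block for each prime of $F$ above $\ell$. If $A$ is isogenous to a product of such varieties, then $V$ is a sum of $s \leq \dim A$ blocks.

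Let $\calO_i$ be the valuation ring of $F_i$, with uniformizer $\pi_i$, normalized valuation $v_i$, and residue degree $f_i$. Choosing a stable $\calO_i$-lattice in $V_i$ gives a representation $\rho_i \colon \Gal_K \to \GL_2(\calO_i)$. For an open subgroup $H \leq \Gal_K$, we define
\[ t_i(\sigma)=\det(1-\rho_i(\sigma)), \qquad e_i(H)=\min_{\sigma \in H} v_i(t_i(\sigma)), \]
and we abbreviate $e_i=e_i(\Gal_K)$. These minima are finite, because no Frobenius eigenvalue at a good prime $\p \nmid \ell$ is a root of unity.

\begin{thm}[{Katz \cite[Theorem 1 (bis)]{katz}}] \label{thm:katz}
There are $\Gal_K$-stable $\calO_i$-lattices $\Lambda' \subseteq \Lambda$ in $V_i$ such that $\Lambda/\Lambda'$ has length $e_i$ and $\Gal_K$ acts trivially on $\Lambda/\Lambda'$.
\end{thm}

\begin{prop} \label{prop:formula}
We have
\[ \ord_\ell \gamma(A)=\min_{\sigma \in \Gal_K} \sum_{i=1}^s f_i v_i(t_i(\sigma)) \qquad \text{and} \qquad \ord_\ell \tau(A)=\sum_{i=1}^s f_i e_i. \]
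\end{prop}

\begin{proof}
The determinant of $1-\sigma$ on $V_i$ over $\Q_\ell$ is the norm of $t_i(\sigma)$, so the first formula is \eqref{eqn:gamma}. Taking the direct sum of the lattices in Theorem \ref{thm:katz} gives $\ord_\ell \tau(A) \geq \sum_i f_ie_i$.

For the reverse inequality, let $T \subset V$ be any stable $\Z_\ell$-lattice. The subspaces $V_1 \oplus \dots \oplus V_i$ induce a filtration of $V/T$ with graded pieces $V_i/T_i$, where $T_i \subset V_i$ is a stable $\Z_\ell$-lattice. Taking invariants is left exact, so
\[ \#(V/T)^{\Gal_K} \leq \prod_i \#(V_i/T_i)^{\Gal_K}. \]
Choose $\sigma_i$ with $v_i(t_i(\sigma_i))=e_i$. The kernel of $1-\sigma_i$ on $V_i/T_i$ has order $\ell^{f_ie_i}$, and this bounds the $i$th factor.
\end{proof}

\begin{rmk}
The lower bound $\ord_\ell \tau(A) \geq f_ie_i$ coming from one block is the main theorem of Alessandr\`i--Coppola \cite{ac}. Their numerical predictions \cite[\S 4]{ac} use the exponent $\max_i f_ie_i$, and they observe that these do not always match the point counts. By Proposition \ref{prop:formula}, the exponent of $\ell$ in $\tau(A)$ is the sum rather than the maximum, so such a mismatch is not by itself a counterexample to \eqref{eqn:lang}.
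\end{rmk}

\section{Bounded extensions} \label{sec:bounded}

In this section, we prove Theorem \ref{thm:main}.

\subsection{Modules of matrices}

Let $\calO$ be a discrete valuation ring and let $I \subseteq \calO$ be an ideal. We say that an $\calO$-submodule $J \subseteq \M_2(\calO)$ is \defi{$I$-singular} if $\det X \in I$ for all $X \in J$.

For $X \in \M_2(\calO)$, let $\overline{X}=\tr(X)-X$ be the adjugate. The bilinear form attached to the quadratic form $\det$ is
\[ B(X,Y)=\det(X+Y)-\det X-\det Y=\tr(X\overline{Y}). \]
So a module is $I$-singular if and only if $\det$ and $B$ take values in $I$ on a set of generators. From $X\overline{Y}+Y\overline{X}=B(X,Y)$, we obtain
\begin{align}
XY+YX &= \tr(Y)X+\tr(X)Y-B(X,Y), \label{eqn:anti} \\
X\overline{Y}X &= B(X,Y)X-\det(X)Y. \label{eqn:triple}
\end{align}
The next lemma rests on a variant of Fricke's quadratic relation for the trace of a product of three matrices.

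\begin{lem} \label{lem:closed}
Every maximal $I$-singular submodule $J \subseteq \M_2(\calO)$ is closed under multiplication.
\end{lem}

\begin{proof}
Let $X,Y,W \in J$. Put $P=XY\overline{W}$ and $P'=YX\overline{W}$, with traces $\alpha=B(XY,W)$ and $\alpha'=B(YX,W)$. By \eqref{eqn:anti},
\[ \alpha+\alpha'=\tr(Y)B(X,W)+\tr(X)B(Y,W)-B(X,Y)\tr(W) \in I. \]

Next we show that $\alpha\alpha'=\tr(PP')+\tr(P\overline{P'})$ lies in $I^2$. By \eqref{eqn:triple}, the matrices $X\overline{W}X$ and $Y\overline{W}Y$ have entries in $I$, so
\[ \tr(PP')=\tr\bigl((Y\overline{W}Y)(X\overline{W}X)\bigr) \in I^2. \]
For the other term, we have
\[ \tr(P\overline{P'})=\det(W)B(XY,YX)=\det(W)\bigl(\det(XY+YX)-2\det(X)\det(Y)\bigr). \]
By \eqref{eqn:anti}, the matrix $XY+YX$ is congruent modulo $I$ to an element of $J$, so its determinant lies in $I$. Hence this term also lies in $I^2$.

Since $\calO$ is a valuation ring, the conditions $\alpha+\alpha' \in I$ and $\alpha\alpha' \in I^2$ force $\alpha \in I$. Thus $B(XY,W) \in I$ for all $W \in J$. We also have $\det(XY) \in I$, so $J+\calO XY$ is $I$-singular. By maximality, $XY \in J$.
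\end{proof}

\subsection{A covering lemma}

A classical lemma of Neumann \cite{neumann} says that if a group is the union of $s$ subgroups, then one of them has index at most $s$. We need an analogue for sets defined by determinant congruences.

Let $R(s)$ be the least integer $R$ such that every colouring of the edges of the complete graph on $R$ vertices with $s$ colours contains a monochromatic complete graph on $6$ vertices. It exists by Ramsey's theorem. Put
\[ c(s)=6s\binom{R(s)}{6}. \]

\begin{prop} \label{prop:cover}
Let $G$ be a profinite group. For $i=1,\dots,s$, let $\calO_i$ be the valuation ring of a finite extension of $\Q_\ell$, let $I_i \subseteq \calO_i$ be an ideal, and let $\rho_i \colon G \to \GL_2(\calO_i)$ be a continuous representation. Suppose that the sets
\[ Z_i=\{x \in G : \det(1-\rho_i(x)) \in I_i\} \]
cover $G$. Then some $Z_i$ contains an open subgroup of index at most $c(s)$.
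\end{prop}

\begin{proof}
We give $G$ and its powers the Haar probability measure. Each $Z_i$ is closed and stable under inversion. Call a tuple $(x_j)_j$ of elements of $G$ an \defi{$i$-clique} if $x_j^{-1}x_k \in Z_i$ for all $j,k$.

\emph{Step 1: many cliques}. Given $R(s)$ elements of $G$, colour each pair $\{j,k\}$ by an index $i$ such that $x_j^{-1}x_k \in Z_i$. Some six of the elements then form an $i$-clique for some $i$. By the union bound, there is an $i$ such that the set of $i$-cliques in $G^6$ has measure at least $6/c(s)$. We fix this $i$ and drop it from the notation.

\emph{Step 2: a large affine span}. This step is the exchange argument familiar from random sampling in computational geometry \cite{gw}. For any $(x_0,\dots,x_5) \in G^6$, the six vectors $(1,\rho(x_j))$ span a submodule of $\calO \oplus \M_2(\calO) \simeq \calO^5$. This submodule is free of rank at most $5$, so by Nakayama's lemma five of the vectors generate it. In other words, some $\rho(x_j)$ is an $\calO$-linear combination of the other five, with coefficients summing to $1$.

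The set of cliques is invariant under permutations. So the closed set of cliques for which we may take $j=5$ has measure at least $1/c(s)$. By Fubini's theorem, there is a clique $(x_0,\dots,x_4)$ such that the set of $x \in G$ for which $\rho(x)$ is such a combination of $\rho(x_0),\dots,\rho(x_4)$ has measure at least $1/c(s)$. After a left translation, we may suppose that $x_0=1$. Let $J_0$ be the $\calO$-span of the matrices $X_j=\rho(x_j)-1$ for $1 \leq j \leq 4$. Then $\rho^{-1}(1+J_0)$ has measure at least $1/c(s)$.

\emph{Step 3: a subgroup}. The clique condition gives $\det X_j \in I$ and
\[ \det(X_j-X_k)=\det \rho(x_j) \cdot \det(1-\rho(x_j^{-1}x_k)) \in I. \]
Hence $B(X_j,X_k) \in I$, and $J_0$ is $I$-singular. Let $J \supseteq J_0$ be a maximal $I$-singular submodule of $\M_2(\calO)$, and let $H=\rho^{-1}(1+J)$. Then $H \subseteq Z$. By Lemma \ref{lem:closed}, the set $H$ is a closed submonoid of the profinite group $G$, so it is a subgroup. Its measure is at least $1/c(s)$, so it is open of index at most $c(s)$.
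\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
We show that $C(g)=c(g)^g$ works. Write $m=\ell^n$ and decompose $V$ into $s \leq g$ blocks.

Let $a_i$ be the largest value of $e_i(H)$ as $H$ runs over the open subgroups of $\Gal_K$ of index at most $c(s)$. This is finite: each such $H$ contains one of the first $c(s)$ powers of a fixed Frobenius element, and $t_i$ does not vanish on these powers. Choose such a subgroup $H_i$ with $e_i(H_i)=a_i$.

Take $I_i=\pi_i^{a_i+1}\calO_i$ in Proposition \ref{prop:cover}. By the definition of $a_i$, no $Z_i$ contains an open subgroup of index at most $c(s)$. So the $Z_i$ do not cover $\Gal_K$, and there is an element $\sigma$ with $v_i(t_i(\sigma)) \leq a_i$ for all $i$.

Let $L$ be the fixed field of $H=\bigcap_i H_i$. Then $[L:K] \leq c(s)^s \leq C(g)$. Applying Proposition \ref{prop:formula} over $K$ and over $L$ gives
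\[ n \leq \sum_i f_iv_i(t_i(\sigma)) \leq \sum_i f_ia_i \leq \sum_i f_ie_i(H)=\ord_\ell \tau(A_L). \qedhere \]
\end{proof}

\section{Real multiplication} \label{sec:rm}

In this section, we prove Theorem \ref{thm:rm}. The positive entries in the table come from a statement about finite symplectic groups, and the remaining entries from explicit Galois images.

\subsection{Symplectic groups of small rank}

Case (i) of the following proposition is the idea behind Katz's theorem on surfaces \cite[Theorem 4]{katz}. Case (ii) extends the computation of Cullinan \cite{cullinan2} from $\F_2$ to all finite fields of characteristic $2$.

\begin{prop} \label{prop:symp}
Let $W$ be a symplectic space over an algebraic closure of $\F_\ell$. Let a finite group $G$ act on $W$ by similitudes with multiplier $\omega$, and suppose that $\det(1-x \mid W)=0$ for all $x \in G$. Suppose further that either
\begin{enumerate}
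\item[(i)] $\dim W=4$, or
\item[(ii)] $\dim W=6$, $\ell=2$, and $\omega=1$.
\end{enumerate}
Then $W$ has a trivial composition factor.
\end{prop}

\begin{proof}
We compute in the Grothendieck group of representations of $G$, which we identify with a group of functions on the elements of order prime to $\ell$ by taking Brauer characters. The eigenvalues of any $x \in G$ come in pairs with product $\omega(x)$.

In case (i), the eigenvalues of $x$ are therefore $1,\omega(x),a,\omega(x)/a$ for some $a$. Comparing Brauer characters gives
\[ \textstyle\bigwedge^2 W+1+\omega^2=W+\omega W. \]
The symplectic form shows that $\omega$ is a composition factor of $\bigwedge^2 W$. So $\omega$ or $1$ is a composition factor of $W$. Since $W \simeq W^\vee \otimes \omega$, both are.

In case (ii), an element $x$ of odd order has eigenvalues $1,1,a^{\pm 1},b^{\pm 1}$. Lift these to characteristic $0$ and put $\alpha=a+a^{-1}$ and $\beta=b+b^{-1}$. The Brauer characters of $W$, $\bigwedge^2 W$, and $\bigwedge^3 W$ at $x$ are
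\[ 2+\alpha+\beta, \qquad 3+2\alpha+2\beta+\alpha\beta, \qquad 4+2\alpha+2\beta+2\alpha\beta. \]
So the virtual representation $P=\bigwedge^2 W+1-2W$ has character $\alpha\beta$, and $2P=\bigwedge^3 W-2W$.

We claim that $P$ is the class of a representation. Let $p_j,q_j$ be a symplectic basis of $W$. Wedging with the invariant element $\sum_j p_j \wedge q_j$ is an injection $W \to \bigwedge^3 W$. Contraction with the form is a surjection $\bigwedge^3 W \to W$. The composite is multiplication by $2=0$. Hence $\bigwedge^3 W-2W$ has nonnegative multiplicities, and so does $P$.

Now suppose that $W$ has no trivial composition factor. As $\bigwedge^2 W$ has one, $P$ has at least two. By the character formula applied to the powers of $x$, the eigenvalues of $x$ on $P$ are $a^{\pm 1}b^{\pm 1}$. One of these is $1$, so $b=a^{\pm 1}$. Therefore the character of $W$ at $x^2$ is $2+2(a^2+a^{-2})=2\alpha\beta-2$. This says that the Frobenius twist of $W$ has class $2P-2$, which contains the trivial representation. Frobenius twisting permutes the irreducible representations and fixes the trivial one, so we have a contradiction.
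\end{proof}

\subsection{Galois images}

Let $F$ be a totally real field with ring of integers $\calO_F$. For $h,m \geq 1$, let
\[ \mathcal{G}_h(m)=\{(x_1,\dots,x_h) \in \GL_2(\calO_F/m)^h : \det x_1=\dots=\det x_h \in (\Z/m)^\times\}. \]
As in Katz's construction, we realize subgroups by enlarging the base field.

\begin{lem} \label{lem:realize}
Let $\Gamma \leq \mathcal{G}_h(m)$ be a subgroup. Then there exist a number field $K$ and abelian varieties $A_1,\dots,A_h$ over $K$, each of dimension $[F:\Q]$ with an action of $\calO_F$ and real multiplication by $F$, such that the image of $\Gal_K$ acting on $\prod_j A_j[m]$ is $\Gamma$ in suitable bases.
\end{lem}

\begin{proof}
Choose $m_0 \geq 3$ coprime to $m$. By Rapoport \cite[\S 1]{rapoport}, the Hilbert modular variety $S$ of full level $m_0$, with fixed polarization module and Weil pairing, is smooth and geometrically connected over $\Q(\zeta_{m_0})$ and carries a universal abelian scheme. The fundamental group of $S(\mathbf{C})$ is the principal congruence subgroup of level $m_0$. By strong approximation, it acts on the $m$-torsion through all of $\SL_2(\calO_F/m)$.

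The determinant of the action of the arithmetic fundamental group on the $m$-torsion is the cyclotomic character. This character is onto $(\Z/m)^\times$ because $\gcd(m,m_0)=1$. So the product of the $h$ universal families over $S^h$ has monodromy group $\mathcal{G}_h(m)$.

Apply Hilbert's irreducibility theorem \cite[Chapter 9]{serre} to a generically finite rational map from $S^h$ to affine space. We obtain a closed point of $S^h$ whose fibre has Galois image all of $\mathcal{G}_h(m)$. Take $K$ to be the fixed field of $\Gamma$.
\end{proof}

\begin{lem} \label{lem:groups}
Let $\calO_1,\dots,\calO_s$ be valuation rings of finite extensions of $\Q_\ell$, with residue degrees $f_i$, and let $n \geq 1$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $s \geq 2$ and $n>f_1$;
\item[(ii)] $s \geq 3$ and $\ell$ is odd; or
\item[(iii)] $s \geq 4$ and $\ell=2$.
\end{enumerate}
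Then there exist a group $G$ and representations $\rho_i \colon G \to \GL_2(\calO_i)$, with a common determinant taking values in $\{\pm 1\}$, such that the functions $t_i=\det(1-\rho_i)$ satisfy
\begin{equation} \label{eqn:gap}
\sum_i f_i \min_{x \in G} v_i(t_i(x)) < n \leq \min_{x \in G} \sum_i f_iv_i(t_i(x)).
\end{equation}
\end{lem}

\begin{proof}
In case (i), choose $e \geq 1$ with $ef_1<n \leq (e+1)f_1$, and let
\[ u=\begin{pmatrix} 0 & 1 \\ 1 & \pi_1^e \end{pmatrix}. \]
Then $\det u=-1$ and $\det(1 \pm u)=\pm\pi_1^e$. Let $D \leq \GL_2(\Z)$ be dihedral of order $12$, and let
\[ G=\{(j,\delta) \in \Z \times D : (-1)^j=\det \delta\}. \]
Define $\rho_1(j,\delta)=u^j$ and $\rho_i(j,\delta)=\delta$ for $i \geq 2$. A rotation $\delta$ of order $6$ has $\det(1-\delta)=1$, so the left side of \eqref{eqn:gap} is at most $ef_1<n$. If $j$ is odd, then $\delta$ is a reflection and $t_2=0$. If $j$ is even, then $1-u^2$ divides $1-u^j$ in $\M_2(\calO_1)$, so $f_1v_1(t_1) \geq 2ef_1 \geq n$.

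In case (ii), we use an example of Katz. Let $G=(\Z/2)^2$, and let each $\rho_i$ be the scalar representation given by a nontrivial character, using all three characters. Every element of $G$ lies in the kernel of some $\rho_i$, while each $t_i$ takes the unit value $4$.

In case (iii), let $G=(\Z/3)^2$. Let each $\rho_i$ map $G$ onto a subgroup of order $3$ in $\SL_2(\Z)$, using all four possible kernels. Again the kernels cover $G$, while each $t_i$ takes the unit value $3$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \textup{\ref{thm:rm}}]
Put $h=g/[F:\Q]$.

We first prove (ii) $\Rightarrow$ (i). We may suppose that $m=\ell^n$ with $n \geq 1$ and that $m \mid \gamma(A)$. If $s_\ell=1$, then $V$ is a single block, and Proposition \ref{prop:formula} gives $\ord_\ell \gamma(A)=\ord_\ell \tau(A)$. So suppose that $n \leq f_\ell$, and that $s_\ell=2$ or $(\ell,s_\ell)=(2,3)$.

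We have $V=\bigoplus_{\lambda \mid \ell} V_\lambda$, where $V_\lambda$ has dimension $2h$ over $F_\lambda$. The polarization gives $V_\lambda$ a symplectic form over $F_\lambda$, on which $\Gal_K$ acts through the cyclotomic character. Let $\pi$ be a uniformizer of $F_\lambda$, and let $\Lambda \subset V_\lambda$ be maximal among the stable lattices with $\Lambda \subseteq \Lambda^\vee$. Then $\pi\Lambda^\vee \subseteq \Lambda$: if the least $j$ with $\pi^j\Lambda^\vee \subseteq \Lambda$ were at least $2$, then $\Lambda+\pi^{j-1}\Lambda^\vee$ would be a larger such lattice. So
\[ W_\lambda=\Lambda/\pi\Lambda^\vee \oplus \Lambda^\vee/\Lambda \]
is a symplectic space over the residue field $\F_\lambda$, with the same composition factors as $\Lambda^\vee/\pi\Lambda^\vee$. Its multiplier is the mod $\ell$ cyclotomic character, which is trivial when $\ell=2$.

Choose one embedding of each $\F_\lambda$ in an algebraic closure of $\F_\ell$, and let $W$ be the direct sum of the resulting base changes of the $W_\lambda$. Then $\dim W=2s_\ell$. Since $\ell \mid \gamma(A)$, every element of $\Gal_K$ has the eigenvalue $1$ on $W$. By Proposition \ref{prop:symp}, the space $W$ has a trivial composition factor, and therefore so does some $W_\lambda$. This gives two stable lattices in $V$ whose quotient is $\F_\lambda$ with trivial action. Hence $\#\F_\lambda$ divides $\tau(A)$, and so does $\ell^n$.

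Conversely, suppose that (ii) fails at $\ell^n \parallel m$, and write $m=\ell^nm'$. We have
\[ \GL_2(\calO_F \otimes \Z_\ell)^h=\prod_{i=1}^{s_\ell} \GL_2(\calO_i), \]
where we number the factors so that $\calO_1$ has residue degree $f_\ell$. One of the three cases of Lemma \ref{lem:groups} applies. Let $\Gamma \leq \mathcal{G}_h(m)$ be the product of the image of the resulting group $G$ modulo $\ell^n$ with the trivial group modulo $m'$. Let $A=\prod_j A_j$ be given by Lemma \ref{lem:realize}.

Then $A$ has dimension $g$ and real multiplication by $F$. Its $m'$-torsion is rational, so $m' \mid \gamma(A)$. Both inequalities in \eqref{eqn:gap} depend only on the image modulo $\ell^n$. So Proposition \ref{prop:formula} gives $\ell^n \mid \gamma(A)$ and $\ell^n \nmid \tau(A)$, and (i) fails.
\end{proof}

\begin{rmk} \label{rmk:sharp}
Theorem \ref{thm:main} cannot be strengthened in either of two natural ways.

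First, let $m$ be odd and squarefree. Apply Lemma \ref{lem:realize} with $F=\Q$ and $h=3$ to the product over $\ell \mid m$ of the groups in Lemma \ref{lem:groups}(ii). We obtain a product $A$ of three elliptic curves with $m \mid \gamma(A)$. If $m \mid \tau(A_L)$, then $\Gal_L$ has proper image in each of the $\nu(m)$ factors $(\Z/2)^2$. Hence $[L:K] \geq 2^{\nu(m)}$.

Second, let $\ell \geq 5$. Following Katz \cite{katz}, take an abelian threefold whose mod $\ell$ image is $\PSL_2(\F_\ell)$, acting on two copies of its three-dimensional orthogonal representation. Then $\ell \mid \gamma(A)$. This simple group has no proper subgroup of index less than $\ell$, so $\ell \mid \tau(A_L)$ forces $[L:K] \geq \ell$.
\end{rmk}

\section{Modular abelian varieties} \label{sec:modular}

In this section, we take $K=\Q$ and prove Theorems \ref{thm:sqfree}, \ref{thm:J0}, and \ref{thm:nine}.

\subsection{Eisenstein blocks}

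The simple factors of $J_0(N)$ are the abelian varieties $A_f$ of $\GL_2$-type attached to the newforms $f$ of weight $2$, trivial character, and level $M \mid N$. The multiplicity of $A_f$ is the number of divisors of $N/M$. Each block of $A_f$ has cyclotomic determinant, and
\[ t(\mathrm{Frob}_p)=1+p-a_p(f) \qquad \text{for } p \nmid \ell N. \]
Let $\omega$ be the mod $\ell$ cyclotomic character. We call a block \defi{Eisenstein} if its residual representation is reducible. We will use the following two results.

\begin{thm}[{Ribet \cite[\S 2]{ribet1}}] \label{thm:ribet}
Let $N$ be squarefree and $\ell \geq 5$. The residual representation of a block of $J_0(N)$ either has semisimplification $1 \oplus \omega$, or is irreducible with image of order divisible by $\ell$.
\end{thm}

In the first case, $e_i \geq 1$. In the second case the representation is absolutely irreducible, being odd. So by Dickson's classification its projective image is $\PSL_2(\F_q)$ or $\PGL_2(\F_q)$ for some power $q$ of $\ell$.

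\begin{thm}[{Mazur \cite[II.9.7, II.14.1, II.18.10]{mazur}}] \label{thm:mazur}
Let $N$ be prime, and let $\mathfrak{I}$ be the Eisenstein ideal in the Hecke algebra $\mathbf{T}$ of $J_0(N)$. Then the following statements hold.
\begin{enumerate}
\item[(a)] The maximal ideals of $\mathbf{T}$ with reducible residual representation are the ideals $\mathfrak{P}=(\mathfrak{I},\ell)$, where $\ell$ divides the numerator of $(N-1)/12$.
\item[(b)] For such $\ell$ and a prime $p \nmid 2\ell N$, the element $1+p-T_p \in \mathfrak{I}$ generates $\mathfrak{I}\mathbf{T}_{\mathfrak{P}}$ if and only if
\begin{equation} \label{eqn:good}
p \text{ is not an $\ell$th power modulo $N$} \quad \text{and} \quad \ell \nmid (p-1)/2.
\end{equation}
\end{enumerate}
\end{thm}

Primes satisfying \eqref{eqn:good} exist by Dirichlet's theorem. So $\mathfrak{I}\mathbf{T}_{\mathfrak{P}}$ is principal, and its elements that are not generators lie in $\mathfrak{P}\mathfrak{I}\mathbf{T}_{\mathfrak{P}}$. Each Eisenstein block of $J_0(N)$ gives a local homomorphism $\mathbf{T}_{\mathfrak{P}} \to \calO_i$. Therefore, for every Eisenstein block in prime level $N$ and every prime $p \nmid 2\ell N$,
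\begin{equation} \label{eqn:mazurval}
v_i(t_i(\mathrm{Frob}_p))=e_i \quad \Longleftrightarrow \quad p \text{ satisfies \eqref{eqn:good}}.
\end{equation}

\subsection{The case $\ell \geq 5$}

Let $A$ and $\ell$ be as in Theorem \ref{thm:sqfree}. We first show that the blocks that are not Eisenstein can be ignored.

\begin{lem} \label{lem:noneis}
For every $\sigma_0 \in \Gal_\Q$, there exists $\sigma \in \Gal_\Q$ such that $\rho_i(\sigma)=\rho_i(\sigma_0)$ for every Eisenstein block and $t_i(\sigma)$ is a unit for every other block.
\end{lem}

\begin{proof}
Let $D \leq \Gal_\Q$ be the absolute Galois group of the maximal solvable extension of $\Q$. An Eisenstein block has prosolvable image, so $D$ acts trivially on it.

For each of the other blocks, let $P_i=\Gal_\Q/N_i$ be the projective residual image. The image of $D$ in $P_i$ is the simple subgroup $S_i=\PSL_2(\F_{q_i})$. Since $S_i$ has trivial centralizer in $P_i$, the group $N_i$ is the kernel of the conjugation action of $\Gal_\Q$ on $D/(D \cap N_i)$. So distinct groups $N_i$ have distinct intersections with $D$. Keep one index for each distinct $N_i$. As the $S_i$ are nonabelian simple groups, $D$ then surjects onto $\prod_i S_i$.

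Each coset of $S_i$ in $P_i$ contains an element of order $q_i+1$ or $(q_i+1)/2$. So we can choose $\sigma \in \sigma_0D$ whose image in every $P_i$ has one of these two orders. If $t_i(\sigma)$ were not a unit, then the residual eigenvalues of $\rho_i(\sigma)$ would be $1$ and $\omega(\sigma) \in \F_\ell^\times$. The order of $\sigma$ in $P_i$ would then divide $\ell(\ell-1)$. This is impossible, because $\gcd(q_i+1,\ell(\ell-1))=2$ and $(q_i+1)/2 \geq 3$.
\end{proof}

\begin{lem} \label{lem:eis}
Let $V_i$ be an Eisenstein block. Among the $\sigma \in \Gal_\Q$ with $\omega(\sigma) \neq 1$, the proportion with $v_i(t_i(\sigma))>e_i$ is at most $1/\ell$.
\end{lem}

\begin{proof}
We drop the index $i$, and let $k$ be the residue field. Let $\Lambda' \subseteq \Lambda$ be as in Theorem \ref{thm:katz}. The action on $\Lambda/\pi\Lambda$ is nontrivial because $\omega \neq 1$, so $\Lambda/\Lambda'$ is cyclic. In a suitable basis of $\Lambda$, we therefore have
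\[ \rho=\begin{pmatrix} a & b \\ \pi^e y & 1+\pi^e x \end{pmatrix} \]
with $a \equiv \omega \pmod{\pi}$. Since $e \geq 1$, multiplying matrices shows that
\[ \Phi=\begin{pmatrix} 1 & y & x \\ 0 & \omega & b \\ 0 & 0 & 1 \end{pmatrix} \bmod \pi \]
is a homomorphism $\Gal_\Q \to \GL_3(k)$. The reduction of $t/\pi^e$ is $u=(\omega-1)x-by$. Thus $u(\sigma)=0$ if and only if $\Phi(\sigma)-1$ has rank at most $1$. By the definition of $e$, the function $u$ is not identically zero.

Let $\Gamma$ be the image of $\Phi$. Let $U \leq \Gamma$ be the subgroup where $\omega=1$, and let $Z \leq U$ be the subgroup where also $b=y=0$. On any coset of $Z$ with $\omega \neq 1$, the function $u$ is injective. Since $Z$ is an $\ell$-group, it is enough to show that $Z \neq 1$.

Suppose that $Z=1$. Then $(y,b)$ embeds $U$ in $k^2$. We have $\Gamma=U\langle\delta\rangle$ for an element $\delta$ of order $\ell-1$. After conjugating by a unipotent upper triangular matrix, we may suppose that $\delta=\mathrm{diag}(1,w,1)$, where $w$ generates $\F_\ell^\times$. Conjugation by $\delta$ sends $(y,b,x)$ to $(w^{-1}y,wb,x)$.

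The scalars $w^{-1},w,1$ are distinct because $\ell \geq 5$. So $U$ is the product of the subgroup $U'$ where $b=0$ and the subgroup $U''$ where $y=0$. On each of these, $x$ is a homomorphism invariant under conjugation by $\delta$, so it vanishes. The commutator of an element of $U'$ with an element of $U''$ lies in $Z$ and has corner entry $\pm yb$. Hence $U'$ or $U''$ is trivial. But then $\Phi(\sigma)-1$ is supported on a single row or a single column for every $\sigma$. So $u$ vanishes identically, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:sqfree}}]
If no block is Eisenstein, then Lemma \ref{lem:noneis} and Proposition \ref{prop:formula} give $\ell \nmid \gamma(A)$, and both parts follow. Otherwise some $e_i \geq 1$, so $\ell \mid \tau(A)$. This proves (a).

For (b), by the same two results it suffices to find $\sigma_0$ such that $v_i(t_i(\sigma_0))=e_i$ for every Eisenstein block. If $\ell>\dim A$, then there are fewer than $\ell$ blocks, and $\sigma_0$ exists by Lemma \ref{lem:eis}. If $N$ is prime, then by \eqref{eqn:mazurval} we may take $\sigma_0=\mathrm{Frob}_p$ for any $p \nmid 2\ell N$ satisfying \eqref{eqn:good}.
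\end{proof}

\subsection{The case $\ell=2$}

Lemma \ref{lem:noneis} fails at $\ell=2$ because dihedral residual images occur; in prime level, these were studied by Kedlaya--Medvedovsky \cite{km}. We need only the following standard construction.

\begin{lem} \label{lem:dihedral}
Let $d \equiv 3 \pmod 4$ be a squarefree positive integer, and let $\chi$ be a nontrivial character of odd order of the class group of $\Q(\sqrt{-d})$. Then $J_0(d)$ has a $2$-adic block $V_i$ such that, for $p \nmid 2d$, the element $t_i(\mathrm{Frob}_p)$ is a unit if and only if $p=\p\overline{\p}$ splits in $\Q(\sqrt{-d})$ and $\chi(\p) \neq 1$. In particular, $e_i=0$.
\end{lem}

\begin{proof}
Let $\theta_\chi=\sum_{\mathfrak{a}} \chi(\mathfrak{a})q^{\mathrm{N}\mathfrak{a}}$ and $\Theta=\sum_\alpha q^{\mathrm{N}\alpha}$, where the sums run over the nonzero ideals and over the elements of the ring of integers of $\Q(\sqrt{-d})$. Both are modular forms of weight $1$ and level $d$ with the same quadratic character, and $\theta_\chi$ is a cuspidal eigenform. Pairing $\alpha$ with $-\alpha$ shows that $\Theta \equiv 1 \pmod 2$.

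So $\theta_\chi\Theta$ is a cusp form of weight $2$ on $\Gamma_0(d)$. Modulo a prime above $2$, it is an eigenform for the operators $T_p$ with $p \nmid 2d$, with the same eigenvalues as $\theta_\chi$. By the lemma of Deligne--Serre \cite[Lemme 6.11]{ds}, these eigenvalues are the reductions of those of a newform $f$ of weight $2$, trivial character, and level dividing $d$.

For the corresponding block, $t_i(\mathrm{Frob}_p) \equiv a_p(\theta_\chi)$. This is $0$ if $p$ is inert, and it is $\chi(\p)+\chi(\p)^{-1}$ if $p$ splits. As $\chi$ has odd order, the latter vanishes in characteristic $2$ exactly when $\chi(\p)=1$.
\end{proof}

\begin{exm} \label{exm:3299}
The integer $3299$ is prime, and the class group of $\Q(\sqrt{-3299})$ is $\Z/3 \times \Z/9$. So every ideal class is in the kernel of a character of order $3$. By Lemma \ref{lem:dihedral}, $\gamma(J_0(3299))$ is even. The numerator of $3298/12$ is odd, so $\tau(J_0(3299))$ is odd by Theorem \ref{thm:mazur}(a).
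\end{exm}

\begin{proof}[Proof of Theorem \textup{\ref{thm:J0}}]
Let $N_0 \equiv 1 \pmod 8$ and $N_1 \equiv 3 \pmod 4$ be primes with $\bigl(\frac{N_0}{N_1}\bigr)=-1$. By genus theory, the class number of $\Q(\sqrt{-N_1})$ is odd, and that of $\Q(\sqrt{-N_0N_1})$ is twice an odd number. Class numbers of imaginary quadratic fields tend to infinity. So if $N_1$ exceeds an absolute constant, both class groups have a nontrivial character of odd order. We then call the pair $(N_0,N_1)$ \defi{admissible}.

Suppose that $N_0N_1 \mid N$ for an admissible pair. Consider three $2$-adic blocks: the two given by Lemma \ref{lem:dihedral} for $d=N_1$ and $d=N_0N_1$, and an Eisenstein block of $J_0(N_0)$, which exists by Theorem \ref{thm:mazur}(a). Each comes from a newform of level dividing $N_0N_1$. So each occurs in $J_0(N)$ with multiplicity at least $2^{\nu(N)-2}$.

Let $p \nmid 2N$ be prime. We claim that $v_i(t_i(\mathrm{Frob}_p))>e_i$ for one of these three blocks. If $p$ is inert in $\Q(\sqrt{-N_1})$ or in $\Q(\sqrt{-N_0N_1})$, this follows from Lemma \ref{lem:dihedral}. Otherwise $p$ splits in $\Q(\sqrt{N_0})$, so $p$ is a square modulo $N_0$, and the claim follows from \eqref{eqn:mazurval}. By Proposition \ref{prop:formula}, we conclude that
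\[ \ord_2 \#J_0(N)(\F_p) \geq \ord_2 \tau(J_0(N))+2^{\nu(N)-2} \]
for all $p \nmid 2N$, which gives the stated inequality.

It remains to count the levels. For fixed $N_0$, the primes $N_1$ making $(N_0,N_1)$ admissible have divergent reciprocal sum by Dirichlet's theorem. So the integers divisible by none of them have density $0$. Hence, for every $Y$, the integers $N$ divisible by no admissible product $N_0N_1$ have upper density at most $\prod (1-1/N_0)$, where the product is over the primes $N_0 \leq Y$ with $N_0 \equiv 1 \pmod 8$. This product tends to $0$ as $Y \to \infty$.
\end{proof}

\subsection{The case $\ell=3$}

Our simple counterexamples are Weil restrictions of $\Q$-curves, as in Ribet \cite{ribet2}. The endomorphism $\sqrt{-2}$ below also appears in the work of Bosman--Bruin--Dujella--Najman \cite{bbdn} on quadratic points of $X_1(18)$.

\begin{proof}[Proof of Theorem \textup{\ref{thm:nine}}]
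\emph{Step 1: the surfaces}. The curve $X_0(18)$ has genus zero and a rational cusp, so its Atkin--Lehner quotient $X_0(18)/w_2$ is isomorphic to $\mathbf{P}^1$ over $\Q$. Apply Hilbert's irreducibility theorem to the field of modular functions of level $18$, viewed as an extension of the function field of this quotient. Each rational point outside a thin set lifts to a noncuspidal quadratic point $(E,C_2,C_9)$ of $X_0(18)$, defined over a field $K$, such that $\Gal_K$ surjects onto the Borel subgroup of $\GL_2(\Z/18)$ modulo $\pm 1$. Here $C_n$ is a cyclic subgroup of order $n$. After discarding finitely many points, we may suppose that $E$ does not have complex multiplication.

Replace $E$ by the quadratic twist for which a point $P \in C_9$ of order $3$ is $K$-rational. Let $c$ be the nontrivial automorphism of $K$. The conjugate of our point is its image under $w_2$, so there is a $2$-isogeny $\mu \colon E \to E^c$ over an algebraic closure with $\mu(C_9)=C_9^c$. Choose its sign so that $\mu(P)=P^c$. Every $\Gal_K$-conjugate of $\mu$ equals $\pm\mu$ and sends $P$ to $P^c$, so $\mu$ is defined over $K$. The endomorphism $\mu^c\mu=\pm 2$ fixes $P$, so $\mu^c\mu=-2$.

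Let $A$ be the Weil restriction of $E$ from $K$ to $\Q$. The group $\End_\Q(A) \simeq \mathrm{Hom}_K(E \times E^c,E)$ has rank $2$, and $\mu$ and $\mu^c$ together define an endomorphism of $A$ with square $-2$. So $\End_\Q(A) \otimes \Q \simeq \Q(\sqrt{-2})$, and $A$ is $\Q$-simple of $\GL_2$-type. The field $K$ is an isogeny invariant of $A$, being the field of definition of its geometric endomorphisms. Any one field $K$ arises from only a thin set of points, so we obtain infinitely many isogeny classes.

\emph{Step 2: point counts}. For almost all $p$, we have $\#A(\F_p)=\prod_{\p \mid p} \#E(\F_\p)$. If $p$ splits in $K$, then both factors are divisible by $3$. If $p$ is inert, then $\mathrm{Frob}_\p$ acts on $E[9]$ by an upper triangular matrix of determinant $p^2$ whose first diagonal entry is $1$ modulo $3$. Both diagonal entries are then $1$ modulo $3$, so $9 \mid \#E(\F_\p)$. Hence $9 \mid \gamma(A)$.

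\emph{Step 3: torsion}. The prime $3$ splits in $\Q(\sqrt{-2})$, so $V=T_3A \otimes \Q_3$ has a two-dimensional summand $V_1$. The representation $V$ is induced from $T_3E \otimes \Q_3$, and its restriction to $\Gal_K$ is two copies of this irreducible representation. So $V_1$ restricts to $T_3E \otimes \Q_3$, and $V \simeq V_1 \oplus V_2$ with $V_2=V_1 \otimes \chi$, where $\chi$ is the quadratic character of $K$.

By Step 1, some $\sigma \in \Gal_K$ acts on $E[9]$ with diagonal entries $4$ and $2$. Then $t_1(\sigma)=t_2(\sigma)$ has valuation $1$, so $e_1,e_2 \leq 1$. Suppose that $e_1=1$. The residual composition factors of $V_1$ are then $1$ and a character $\psi$ with $\psi(\sigma)=-1$. Those of $V_2$ are $\chi$ and $\psi\chi$, and both are nontrivial. So $e_2=0$ by Theorem \ref{thm:katz}. In all cases $e_1+e_2 \leq 1$, and Proposition \ref{prop:formula} gives $9 \nmid \tau(A)$.
\end{proof}

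\end{document}
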